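# A one-fixed-point proof of Li's existence theorem for elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. Li proved that a non-degenerate system $-\Delta u=F(u)$ with $F\ge 0$ has a positive entire solution whenever its Dirichlet problem has no positive radial solution on any ball. His proof constructs a target map for the shooting method, proves it continuous by a case analysis, and computes its degree. We obtain the solution directly as a fixed point of one explicit map: the usual integral operator of the radial initial value problem, with the initial value adjusted by Nash's formula. The proof uses no target map, degree computation or ODE theory, and it needs no Lipschitz condition on $F$.

## 1. The theorem and earlier proofs

Let $n,L\ge1$ and $\mathbb R_+=[0,\infty)$. For $\xi\in\mathbb R^L$ write $\|\xi\|=\sum_i|\xi_i|$. Inequalities between vectors, and the parts $\xi^\pm=\max(\pm\xi,0)$, are taken componentwise. In particular, $\xi>0$ means that every component is positive. We identify a radial function with its profile in $r=|x|$.

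Given $F=(f_1,\dots,f_L):\mathbb R_+^L\to\mathbb R_+^L$, consider the problems

$$
-\Delta u=F(u),\quad u>0\quad\text{in }\mathbb R^n, \tag{E}
$$

$$
-\Delta u=F(u),\quad u>0\quad\text{in }B_R,\qquad u=0\quad\text{on }\partial B_R. \tag{D}
$$

Solutions are of class $C^2$, up to the boundary in (D). Following Li [5], call $F$ **non-degenerate** if, for every nonzero $\xi\in\partial\mathbb R_+^L$, there is an index $i$ with $\xi_i=0$ and $f_i(\xi)>0$.

**Theorem 1.** *Let $F:\mathbb R_+^L\to\mathbb R_+^L$ be continuous and non-degenerate. Suppose that (D) has no radial solution for any $R>0$. Then for every $a>0$, problem (E) has a radial, nonincreasing solution with $\|u(0)\|=a$.*

*If moreover $F(\xi)\ne0$ whenever $\xi>0$ and $\|\xi\|\le a$, then $u(x)\to0$ uniformly as $|x|\to\infty$.*

This contains the main result of [5], namely its Theorems 1 and 2, which also assume that $F$ is Lipschitz in the interior of $\mathbb R_+^L$. If $F(\xi)\neq 0$ is assumed only for small $\xi>0$, take $a$ small.

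### Earlier work

The motivating example is the Hardy–Littlewood–Sobolev system

$$(-\Delta)^ku=v^p,\qquad(-\Delta)^kv=u^q.$$

Existence in the critical case follows from Lieb's work [8]. Serrin and Zou [13] treated the critical and supercritical cases for $k=1$ by shooting. Liu, Guo and Zhang [9] combined shooting with degree theory to treat general $k$. Li [5] proved the theorem for general $F$.

The method was developed further by Li and Villavert [6], and by Villavert [14] for weighted systems. The survey [1, §4.1] describes it, together with an extension to sign-changing nonlinearities, which we do not consider. Among recent papers, Le [3] takes the existence half of the polyharmonic Hénon–Lane–Emden conjecture from [14]. Li, Lu and Zhang [7] treat fractional systems with power nonlinearities through auxiliary problems on balls and a compactness argument.

The simplest proof of the general theorem known to me is the target-map proof of [5], also used in [14]. It has three stages.

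1. Solve the radial initial value problem for each $u(0)=\alpha>0$. Let $\psi(\alpha)$ be the first point at which the solution meets $\partial\mathbb R_+^L$, or its limit if it never does. Set $\psi(\alpha)=\alpha$ on $\partial\mathbb R_+^L$.
2. Prove that $\psi$ is continuous. This is most of the work. It needs a short-time estimate for boundary data, transversality and ODE stability for a finite hitting radius, and an asymptotic argument for an infinite one.
3. Identify the target set with a simplex, and compute a degree to find a zero of $\psi$ with $\|\alpha\|=a$.

### What is new

We replace all three stages by the single map (2) below. Its definition involves no hitting radius, and its continuity follows from dominated convergence. We never need uniqueness or continuous dependence for an initial value problem, which is why the Lipschitz hypothesis disappears.

Apart from calculus and the Arzelà–Ascoli theorem, the proof uses only the following result.

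**Schauder's theorem** [12]. *A continuous map of a nonempty compact convex subset of a Banach space into itself has a fixed point.*

The idea is to let components become negative, and to shift initial mass towards each component that is negative while another is still positive. The component that stays positive longest receives nothing, so it loses mass if any other component receives something. At a fixed point, therefore, no component receives anything.

The normalization in (2) and this last argument are borrowed from Nash's proof of the existence of equilibria [11]. The rest of the map is the operator in the standard fixed-point proof of Peano's existence theorem. The new ingredient is the functional (1), which joins the two.

## 2. Proof of Theorem 1

For a continuous function $g$ on $[0,\infty)$, put

$$
Kg(r)=\int_0^r s^{1-n}\int_0^s t^{n-1}g(t)\,dt\,ds .
$$

This is the usual radial inverse of the Laplacian: $Kg(|x|)$ is $C^2$ on $\mathbb R^n$ and has Laplacian $g(|x|)$. Indeed, with $h(r)=\int_0^1\tau^{n-1}g(r\tau)\,d\tau$, its gradient is $hx$ and its Hessian is $hI+(g-nh)\,xx^{\mathsf T}/|x|^2$, where $g-nh\to0$ at the origin.

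**Step 1. The fixed point.** Fix $a>0$, and let $M$ bound all the $f_i$ on the compact set $S=\{\xi\ge0:\|\xi\|\le a\}$. Let $X$ be the set of functions $u:[0,\infty)\to\mathbb R^L$ such that

$$
u(0)\ge0,\qquad \|u(0)\|=a,\qquad 0\le u_i(r)-u_i(s)\le M(s^2-r^2)\quad\text{for all } i \text{ and } r\le s .
$$

Every $u\in X$ satisfies $u^+(r)\in S$ and $u_i^-(r)\le Mr^2$. The set $X$ is nonempty and convex. By Arzelà–Ascoli it is compact for locally uniform convergence, which on $X$ is the same as convergence in the norm $\sup_r e^{-r}\|u(r)\|$.

For $u\in X$ define

$$
z(u)=\int_0^\infty e^{-r}\,\|u^+(r)\|\;u^-(r)\,dr\ \in\ \mathbb R_+^L, \tag{1}
$$

$$
Tu=a\,\frac{u(0)+z(u)}{a+\|z(u)\|}-K\big[F(u^+)\big]. \tag{2}
$$

Then $Tu(0)\ge0$, $\|Tu(0)\|=a$, and $-Mr/n\le (Tu)_i'(r)\le0$. Hence $T$ maps $X$ into $X$. The map $z$ is continuous by dominated convergence, and $F$ is uniformly continuous on $S$, so $T$ is continuous.

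By Schauder's theorem there is $u\in X$ with $Tu=u$. Write $z=z(u)$. Taking the Laplacian of (2), and evaluating (2) at $r=0$, we get

$$
-\Delta u=F(u^+)\quad\text{in }\mathbb R^n,\qquad\qquad \|z\|\,u(0)=a\,z. \tag{3}
$$

**Step 2. No component is negative while another is positive.** Each $u_i$ is continuous and nonincreasing, so $\{r:u_i(r)>0\}=[0,R_i)$ for some $R_i\in[0,\infty]$. Let $R=R_j$ be the largest of these radii. Since $\|u(0)\|=a$, we have $R>0$ and $u_j(0)>0$.

We have $u_j^-=0$ on $[0,R)$ and $u^+=0$ on $[R,\infty)$, so $z_j=0$. The $j$-th component of the second equation in (3) now reads $\|z\|\,u_j(0)=0$. Thus $z=0$.

The integrand in (1) is continuous and nonnegative, and $\|u^+\|>0$ on $[0,R)$. Hence $u^-=0$ on $[0,R)$. If $R<\infty$, then $u(R)\ge0$ by continuity, while $u^+(R)=0$. Writing $B_\infty=\mathbb R^n$, we have shown that

$$
-\Delta u=F(u)\ \text{ and }\ u\ge0\ \text{ in }B_R,\qquad u(R)=0\ \text{ if }R<\infty. \tag{4}
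$$

**Step 3. Positivity.** Suppose that some component vanishes at a point $x\in B_R$. Since $u_j(x)>0$, non-degeneracy gives an index $i$ with $u_i(x)=0$ and $\Delta u_i(x)=-f_i(u(x))<0$. This is impossible, because $x$ is an interior minimum of $u_i$. So $u>0$ in $B_R$.

If $R$ were finite, $u$ would be a radial solution of (D). Hence $R=\infty$, and $u$ solves (E).

**Step 4. Decay.** As $r\to\infty$, $u(r)$ decreases to a limit $\ell\in S$. Since $u(0)-u=K[F(u)]$, a change of variables and dominated convergence give

$$
0=\lim_{r\to\infty}\frac{u(0)-u(r)}{r^2}
=\lim_{r\to\infty}\int_0^1\!\!\int_0^1\sigma\,\tau^{n-1}F\big(u(r\sigma\tau)\big)\,d\tau\,d\sigma
=\frac{F(\ell)}{2n}.
$$

By non-degeneracy, $F(\ell)=0$ forces $\ell=0$ or $\ell>0$. The additional hypothesis of the theorem excludes $\ell>0$. ∎

## 3. The Hardy–Littlewood–Sobolev system

For completeness we derive the applications in [5]: its Theorem 3 and the existence statement of its Theorem 4. The nonexistence and finite-energy statements of that Theorem 4 are quoted there from [2, 4], and we do not reprove them.

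The required nonexistence on balls is a known Pohozaev-type computation [4, 10, 14]. We include it in radial form.

**Corollary 2.** *Let $k\ge1$ be an integer with $2k<n$.*

*(a) If $p,q>0$ and $\frac1{p+1}+\frac1{q+1}\le\frac{n-2k}{n}$, then the system*

$$(-\Delta)^ku=v^p,\qquad(-\Delta)^kv=u^q\qquad\text{in }\mathbb R^n$$

*has a positive radial solution with $u,v\to0$ at infinity.*

*(b) If $p\ge\frac{n+2k}{n-2k}$, then $(-\Delta)^ku=u^p$ has a positive radial solution in $\mathbb R^n$ with $u\to0$ at infinity.*

**Proof.** (a) Take the $2k$ unknowns $u_0,\dots,u_{k-1},v_0,\dots,v_{k-1}$. Abbreviate $u_k=v_0^p$ and $v_k=u_0^q$, and consider

$$
-\Delta u_j=u_{j+1},\qquad-\Delta v_j=v_{j+1}\qquad(0\le j<k). \tag{5}
$$

With the unknowns in cyclic order, each right-hand side is a positive power of the next unknown. So $F$ is continuous and vanishes only at $0$. It is non-degenerate, because a cycle with both zero and positive entries contains a zero followed by a positive entry.

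Suppose that (D) for this system has a radial solution on $B_R$. Write $\langle g\rangle=\int_0^R g(r)\,r^{n-1}dr$. Integration by parts gives

$$
\langle u_jv_{k-j}\rangle=\langle u_j'v_{k-1-j}'\rangle=\langle u_{j+1}v_{k-1-j}\rangle\qquad(0\le j<k).
$$

All these integrals therefore have one common value $J=\langle u_0^{q+1}\rangle=\langle v_0^{p+1}\rangle>0$. Put

$$
Q=\sum_{j=0}^{k-1}u_j'v_{k-1-j}',\qquad
H=\frac{u_0^{q+1}}{q+1}+\frac{v_0^{p+1}}{p+1}+\sum_{j=1}^{k-1}u_jv_{k-j}.
$$

Then $H'=\sum_{j=0}^{k-1}\big(u_j'v_{k-j}+u_{j+1}v_{k-1-j}'\big)$, so (5) gives $Q'+H'=-2(n-1)Q/r$. Consequently

$$
\big(r^n(Q+H)\big)'=r^{n-1}\big(nH-(n-2)Q\big).
$$

Integrating over $(0,R)$ and using $H(R)=0$, we obtain

$$
R^nQ(R)=\Big(\frac n{p+1}+\frac n{q+1}-(n-2k)\Big)J\le0 .
$$

But $R^{n-1}u_j'(R)=-\langle u_{j+1}\rangle<0$, and likewise $v_j'(R)<0$, for $0\le j<k$. Hence $Q(R)>0$, a contradiction.

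Theorem 1 now gives a positive radial solution of (5) on $\mathbb R^n$ that tends to $0$. It is smooth by interior elliptic regularity, since $F$ is smooth on the open orthant. Take $u=u_0$ and $v=v_0$.

(b) Apply Theorem 1 to the cyclic system $-\Delta u_j=u_{j+1}$, $0\le j<k$, where now $u_k=u_0^p$. A radial solution of its problem (D) would give one for (5) with $q=p$ and $v_j=u_j$. This was just excluded, because $\frac2{p+1}\le\frac{n-2k}n$. ∎

## 4. The topological input is exactly Brouwer's theorem

The two remarks below are not needed for the proofs above. They show that using Schauder's theorem does not conceal a stronger tool.

**Brouwer's theorem suffices.** Suppose first that $F$ is Lipschitz on $S$. For each $\alpha$ in the simplex $\Sigma_a=\{\alpha\ge0:\|\alpha\|=a\}$, Picard iteration gives a unique $u_\alpha\in X$ with $u_\alpha=\alpha-K[F(u_\alpha^+)]$, and $u_\alpha$ depends continuously on $\alpha$. A Brouwer fixed point of the map

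$$
\Sigma_a\to\Sigma_a,\qquad\alpha\longmapsto a\,\frac{\alpha+z(u_\alpha)}{a+\|z(u_\alpha)\|}
$$

gives a fixed point of $T$.

If $F$ is only continuous, approximate it uniformly on $S$ by Lipschitz maps with values in $[0,M]^L$. The corresponding fixed points lie in the compact set $X$, and any limit point of them is a fixed point of $T$.

**The conclusion of Steps 1–2 implies Brouwer's theorem.** These steps use neither non-degeneracy nor the hypothesis on (D). For every continuous $F\ge0$, they give $R\in(0,\infty]$ and a nonincreasing radial $u$ that satisfies (4) and $\|u(0)\|=a$.

Let $g:\Sigma_1\to\Sigma_1$ be continuous, and let $0<\varepsilon<1$. Apply this conclusion with $n=a=1$ and

$$
F(\xi)=(\|\xi\|-1+\varepsilon)^+\,g\big(\xi/\|\xi\|\big),\qquad F(0)=0 .
$$

On $[0,R)$ the function $\|u\|$ is nonnegative, concave, nonincreasing and nonconstant, so $R<\infty$. Therefore

$$
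\alpha:=u(0)=\int_0^R(R-t)\,F(u(t))\,dt .
$$

Summing the components shows that this formula expresses $\alpha$ as a weighted average of values $g(\xi/\|\xi\|)$ with $0\le\xi\le\alpha$ and $\|\xi\|>1-\varepsilon$. Each such point $\xi/\|\xi\|$ lies within $2\varepsilon$ of $\alpha$. Hence $\|\alpha-g(\alpha)\|\le\omega(2\varepsilon)$, where $\omega$ is the modulus of continuity of $g$. Letting $\varepsilon\to0$ and using the compactness of $\Sigma_1$ gives a fixed point of $g$.
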